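\documentclass[11pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\newcommand{\SL}{\mathsf{SL}^1}
\newcommand{\PRE}{\mathsf{PRE}(\SL)}
\newcommand{\BSR}{\mathsf{BSR}(\SL)}
\newcommand{\pspace}{\textsf{PSPACE}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\hp}{\mathfrak{h}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\alloc}{\mathsf{alloc}}
\newcommand{\distinct}{\mathsf{distinct}}
\newcommand{\same}{\mathsf{eq}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\img}{\mathrm{img}}
\newcommand{\tower}{\mathrm{T}}
\newcommand{\teq}{\approx}
\newcommand{\pto}{\hookrightarrow}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\sept}{\multimap}
\newcommand{\card}[1]{\|#1\|}
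\newcommand{\isdef}{\stackrel{\scriptscriptstyle\mathsf{def}}{=}}

\begin{document}

\title{Short Proofs for Prenex Separation Logic\\ with One Selector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Echenim, Iosif and Peltier proved that finite and infinite
satisfiability are decidable, but not elementary recursive, for prenex
Separation Logic with one selector, and that both problems are
\pspace-complete for the quantifier prefix $\exists^*\forall^*$. We give
a short, self-contained proof of these results. First, a pumping
argument on two counters replaces the elimination of the separating
connectives. Second, both upper bounds follow by shrinking a minimal
model, with no use of Rabin's theorem and no reduction from infinite to
finite universes. Finally, a single direct encoding gives the
nonelementary lower bound for both kinds of universe.
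\end{abstract}

\section{Introduction}

Separation Logic \cite{IO01,Reynolds02} is an assertion language for
programs that manipulate pointers. It adds two connectives to first
order logic: the \emph{separating conjunction} $*$, which splits the
heap, and the \emph{magic wand} $\wand$, which quantifies over its
extensions. Satisfiability is undecidable even for the logic $\SL$, in
which each memory cell stores a single pointer \cite{BDL12}. The
situation changes for \emph{prenex} formulae, whose quantifiers all come
first. Echenim, Iosif and Peltier \cite{EIP18b,EIP19} proved that, over
finite as well as over infinite universes of locations:
\begin{compactenum}
\item satisfiability of prenex $\SL$ sentences is decidable
  (Theorem~\ref{thm:dec} below),
\item it is not elementary recursive (Theorem~\ref{thm:nonelem}), and
\item it is \pspace-complete for the Bernays-Sch\"onfinkel-Ramsey prefix
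  $\exists^*\forall^*$ (Theorem~\ref{thm:bsr}).
\end{compactenum}

The proof in \cite{EIP18b}, which is the text we compare with, draws on
three substantial results. The first is a calculus that rewrites
quantifier-free formulae into boolean combinations of \emph{test
formulae}, together with an analysis of its space usage \cite{EIP18a}.
The second is the decidability of first order logic with one unary
function, obtained from Rabin's theorem \cite{Rabin69,BGG97}. The third
is the nonelementary lower bound for that logic
\cite[Theorem~7.2.15]{BGG97}, whose proof has to be adapted to finite
models. To these are added a reduction of infinite to finite
satisfiability and, for the third statement, a long analysis of the
effect of contracting a heap on each kind of literal.

In this paper we prove all three statements without any of these
ingredients. We assume only textbook material \cite{Libkin04,AB09}:
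Ehrenfeucht-Fra\"iss\'e games, the time hierarchy theorem, the first
order description of a Turing machine run, and the \pspace-hardness of
quantified boolean formulae. Finite and infinite universes are handled
together throughout.

Several of our ideas come from earlier work. It is known that a
quantifier-free formula sees only the cells named by its variables, and
counts the others up to a threshold. See \cite{CYO01,Lozes04,DLM21} for
infinite universes and \cite{EIP18a} for finite ones. Our
Lemma~\ref{lem:alike} is a form of this fact, and our contribution is its
proof, in which one short argument (Lemma~\ref{lem:move}) covers both
connectives. Gurevich and Shelah \cite[Section~8]{GS03} already avoid
Rabin's theorem for finite structures with one unary function, even in
monadic second order logic, by building these structures with several
composition operations. We need a single replacement step, of the kind
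used in graph reduction and protrusion replacement \cite{ACPS93,BFL16}.
Coding a tower-sized set by shallow trees is classical
\cite{CH90,BGG97,FG06}. We hang these trees on cycles, so that no axiom on
the shape of the heap is needed. Lastly, discarding unreachable cells and
shortening lists are the two operations of \cite{EIP18b}. We shorten a
list by just one cell, in a minimal model, and the analysis of literals
then reduces to one isomorphism.

\section{Preliminaries}

We write $\card{S} \in \nat\cup\{\infty\}$ for the cardinality of a
countable set $S$, and let $\infty+n=\infty$ for every integer $n$. The
tower function is given by $\tower(0)=1$ and $\tower(n+1)=2^{\tower(n)}$.

\subsection{First Order Logic}

Graphs are directed and may have loops. We view them as first order
structures with equality $\teq$ and an edge relation $\pto$. For graphs
$G,G'$, each with a tuple of $k\geq0$ marked vertices (not necessarily
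distinct), $G \equiv_d G'$ means that they satisfy the same formulae of
quantifier rank at most $d$. We use two standard facts
\cite[Chapter~3]{Libkin04}. First, $G \equiv_d G'$ iff Duplicator wins the
$d$-round Ehrenfeucht-Fra\"iss\'e game on $G$ and $G'$. Second, $\equiv_d$
has at most $t(d,k)$ classes, where $t(0,k)=2^{2k^2}$ and
$t(d+1,k)=2^{t(d,k+1)}$.

\subsection{Separation Logic}

The formulae of $\SL$ are built from the atoms $\bot$, $\top$, $\emp$,
$x \teq y$ and $x \mapsto y$ using $\neg$, $\wedge$, $*$, $\wand$ and
$\exists$. A \emph{structure} $(\U,\st,\hp)$ consists of a nonempty
countable set $\U$ of \emph{locations}, a \emph{store} $\st$ that maps
variables to locations, and a \emph{heap} $\hp$, which is a partial
function from $\U$ to $\U$ with finite domain. The structure is
\emph{finite} or \emph{infinite} according to $\U$. A location is
\emph{allocated} if it lies in $\dom(\hp)$. Heaps with disjoint domains
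are \emph{disjoint}, and $\uplus$ denotes their union. The classical
symbols have their usual meaning, and in $(\U,\st,\hp)$:
\begin{compactitem}
\item $\emp$ holds iff $\hp=\emptyset$, and $x\mapsto y$ holds iff
  $\hp=\{(\st(x),\st(y))\}$;
\item $\phi_1*\phi_2$ holds iff $\hp=\hp_1\uplus\hp_2$ for some heaps
  with $(\U,\st,\hp_i)\models\phi_i$, $i=1,2$;
\item $\phi_1\wand\phi_2$ holds iff $(\U,\st,\hp\uplus\hp_1)\models\phi_2$
  whenever $\hp_1$ is disjoint from $\hp$ and
  $(\U,\st,\hp_1)\models\phi_1$.
\end{compactitem}
Let $\phi_1\sept\phi_2 \isdef \neg(\phi_1\wand\neg\phi_2)$. Since $\wand$
and $\sept$ define each other, we take $\sept$ as primitive in proofs. The
formula $x\pto y \isdef x\mapsto y*\top$ says that $\hp(\st(x))=\st(y)$,
and $\alloc(x)\isdef x\mapsto x\wand\bot$ says that $\st(x)$ is allocated.
We write $\distinct(x_1,\dots,x_n)$ for $\bigwedge_{i<j}\neg x_i\teq x_j$.

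The fragment $\PRE$ consists of the sentences
$Q_1x_1\dots Q_nx_n~.~\phi$, where $Q_i\in\{\exists,\forall\}$ and $\phi$
is quantifier-free. We may assume that $n\geq1$ and that the $x_i$ are
distinct. The fragment $\BSR$ consists of those with a prefix in
$\exists^*\forall^*$. The \emph{finite} [\emph{infinite}]
\emph{satisfiability problem} is to decide if a sentence has a finite
[infinite] model.

The \emph{graph} of a structure has vertex set $\U$ and edges
$(\ell,\hp(\ell))$. Thus every first order formula about graphs is also an
$\SL$ formula, with the same meaning. A \emph{core} of a structure is a
finite set $A$ with $\dom(\hp)\cup\img(\hp)\subseteq A\subseteq\U$, and
$A=\U$ if $\U$ is finite. Up to isomorphism, $(\U,\hp)$ is determined by
the finite graph $(A,\hp)$ and one bit telling whether $\U$ is finite.
This is how structures are given to algorithms.

\subsection{Profiles for Quantifier-Free $\SL$}

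In this subsection, $X$ is a nonempty finite set of variables and $\phi$
is a quantifier-free formula over $X$. Its \emph{weight} $w(\phi)\geq1$ is
the number of occurrences of atoms in it. We fix the values of the store
on $X$ and put $V\isdef\st(X)$.

\begin{definition}
The \emph{profile} of $(\U,\st,\hp)$ is the triple $(g,a,b)$, where $g$ is
the restriction of $\hp$ to $V$, with every value outside $V$ replaced by
a symbol $\bullet$, and the \emph{counters} $a$ and $b$ are the numbers of
allocated and of unallocated locations outside $V$.
\end{definition}
So the profiles are exactly the triples of a partial map $g$ from $V$ to
$V\cup\{\bullet\}$, a number $a\in\nat$ and a number
$b\in\nat\cup\{\infty\}$, such that $\bullet\notin\img(g)$ if $a+b=0$. We
evaluate formulae on profiles as follows. Equality and the boolean
connectives are treated as usual. The atom $\emp$ holds in $(g,a,b)$ iff
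$g=\emptyset$ and $a=0$, and $x\mapsto y$ holds iff
$g=\{(\st(x),\st(y))\}$ and $a=0$. Finally:
\begin{compactitem}
\item $(g,a,b)\models\phi_1*\phi_2$ iff there are $g_1,g_2$ with
  $g=g_1\uplus g_2$, and $p,q,r$ with $(a,b)=(p+q,r)$, such that
  \[(g_1,p,q+r)\models\phi_1 \quad\text{and}\quad
    (g_2,q,p+r)\models\phi_2;\]
\item $(g,a,b)\models\phi_1\sept\phi_2$ iff there are $g_1$ disjoint from
  $g$, and $p,q,r$ with $(a,b)=(r,p+q)$, such that
  \[(g_1,p,q+r)\models\phi_1 \quad\text{and}\quad
    (g\uplus g_1,p+r,q)\models\phi_2.\]
\end{compactitem}
Here $p,q,r\in\nat\cup\{\infty\}$, and all displayed triples must be
profiles.

\begin{lemma}\label{lem:profile}
A structure satisfies $\phi$ iff its profile does.
\end{lemma}
\begin{proof}
By induction on $\phi$. Atoms and boolean connectives are immediate. A
split of $\hp$ splits $g$ and divides the $a$ allocated locations outside
$V$ into groups of $p$ and $q$. The two halves then have the displayed
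profiles, and every choice of $g_1,g_2,p,q$ arises from a split. Likewise,
a heap $\hp_1$ disjoint from $\hp$ allocates $p$ of the $b$ unallocated
locations outside $V$ and leaves $q$ of them, so $\hp_1$ and
$\hp\uplus\hp_1$ have the displayed profiles. To realize a given choice of
$g_1,p,q$, let $p$ of these locations point to themselves, and add $g_1$
with $\bullet$ read as some location outside $V$. \qed
\end{proof}

A \emph{move} adds $+1$ or $-1$ to one counter of a profile. It is
\emph{safe for $\phi$} if, both before and after the move, this counter is
at least $w(\phi)$ and the sum of the two counters is at least $2w(\phi)$.
A move on an infinite counter changes nothing.

\begin{lemma}\label{lem:move}
A move that is safe for $\phi$ does not change the truth value of $\phi$.
\end{lemma}
\begin{proof}
By induction on $\phi$. An atom inspects the counters only to test whether
$a=0$. The boolean cases hold because a move that is safe for $\phi$ is
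safe for its subformulae. Let $\phi$ be $\phi_1*\phi_2$ or
$\phi_1\sept\phi_2$, and put $w_i=w(\phi_i)$, so $w(\phi)=w_1+w_2$. The
inverse of a safe move is safe, so it suffices to turn a witness for
$\phi$ before the move into a witness after it. We keep the maps $g_i$ and
adjust one of $p,q,r$. For both connectives the counters are, up to order,
\[ p+q,\ r \ \text{ for } \phi, \qquad
   p,\ q+r \ \text{ for } \phi_1, \qquad
   q,\ p+r \ \text{ for } \phi_2. \]
All three pairs have the same sum, which stays at least $2w(\phi)$. In
particular, $\bullet$ remains allowed. By the induction hypothesis, we
need only make the induced moves safe for $\phi_1$ and $\phi_2$.

If the move acts on $r$, then $r\geq w_1+w_2$ before and after it, so the
induced moves on $q+r$ and $p+r$ are safe. Suppose that it adds
$\varepsilon=\pm1$ to $p+q$, which we may assume finite. By symmetry, let
$w_1\geq w_2$. Try adding $\varepsilon$ to $q$. If this is not safe for
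both subformulae, then before or after the attempt we have $q<w_2$ or
$q+r<w_1$. At that moment we also have $p+q\geq w_1+w_2$ and
$p+q+r\geq2w_1$, so in either case $p>w_1$. Add $\varepsilon$ to $p$
instead. Then $p$ stays at least $w_1\geq w_2$, so the moves on $p$ and
$p+r$ are safe. \qed
\end{proof}

\begin{lemma}\label{lem:alike}
Let $M=2w(\phi)+\card{X}$. Two structures agree on $\phi$ if:
\begin{compactenum}
\item both are finite or both are infinite;
\item they agree on $x\teq y$, $x\pto y$ and $\alloc(x)$, for all
  $x,y\in X$;
\item their numbers of allocated locations are equal or both at least $M$,
  and the same holds for their numbers of unallocated locations.
\end{compactenum}
\end{lemma}
\begin{proof}
By the second condition, we can rename locations so that the stores
coincide on $X$, and the profiles are then $(g,a,b)$ and $(g,a',b')$ with
the same $g$. By the third, $a=a'$ or $a,a'\geq2w(\phi)$, and likewise for
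$b,b'$. By the first, $b$ and $b'$ are both finite or both infinite. So
finitely many safe moves lead from one profile to the other, and
Lemmas~\ref{lem:profile} and~\ref{lem:move} apply. \qed
\end{proof}

\begin{lemma}\label{lem:mc}
Whether a given structure satisfies a given $\PRE$ sentence can be decided
in polynomial space.
\end{lemma}
\begin{proof}
Let $A$ be the given core and $Q_1x_1\dots Q_nx_n~.~\phi$ the sentence. If
$\U$ is infinite, every permutation of $\U\setminus A$ preserves the heap,
so the quantifiers need only range over $A$ and $n$ fixed further
locations. We run through the assignments recursively. For each one we
compute the profile and evaluate $\phi$ on it by the clauses above, trying
the witnesses one at a time. The only infinite search is that for $p$ in
the clause for $\sept$, when $b=\infty$. In this case $q=\infty$, and by
Lemma~\ref{lem:move} any $p>w(\phi)$ can be lowered to $w(\phi)$. Hence the
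finite counters never exceed $\card{A}+w(\phi)\cdot\size(\phi)$. The
recursion has linear depth and stores polynomially many bits per level.
\qed
\end{proof}

\section{Satisfiability for $\PRE$ is Decidable}

Fix a sentence $\psi=Q_1x_1\dots Q_nx_n~.~\phi$ of $\PRE$, and let
$M=2w(\phi)+n$ and $d=n+M+1$. We show that a model of $\psi$ with a large
core has a part that can be exchanged for a smaller one.

\begin{proposition}\label{prop:fo}
If two structures are both finite or both infinite, and their graphs are
$\equiv_d$-equivalent, then they agree on $\psi$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:alike}, on finite structures $\phi$ is equivalent to a
boolean combination of the formulae $x_i\teq x_j$, $x_i\pto x_j$,
$\exists z~.~x_i\pto z$ and the statements ``at least $k$ locations are
allocated'' and ``at least $k$ locations are unallocated'', for $k\leq M$.
These are first order, of rank at most $M+1$. So on finite structures
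$\psi$ is equivalent to a first order sentence of rank at most $d$. The
same argument, with a possibly different combination, applies to infinite
structures. \qed
\end{proof}

A \emph{piece} is a finite graph with two marked vertices, possibly equal.
Its \emph{size} is the number of its unmarked vertices. In a graph $G$, we
say that vertices $u,v$ \emph{cut off} a finite set $P$ of vertices if
$u,v\notin P$ and every edge with exactly one endpoint in $P$ has $u$ or
$v$ as its other endpoint. The subgraph induced by $P\cup\{u,v\}$, marked
by $u,v$, is then a piece $H$. If $H'\equiv_dH$ is another piece, the marks
of $H$ and $H'$ satisfy the same atomic formulae. We can therefore
\emph{replace} $H$ by $H'$: remove $P$ from $G$ and add a fresh copy of
$H'$, identifying its marks with $u,v$.

\begin{proposition}\label{prop:replace}
The graph obtained from $G$ by this replacement is $\equiv_d$-equivalent
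to $G$.
\end{proposition}
\begin{proof}
Duplicator answers moves on unmarked vertices of $H$ or $H'$ by her
winning strategy for the pieces, and copies all other moves. This gives a
partial isomorphism on the pieces, marks included, and the identity on the
rest. In neither graph does an edge join an unmarked vertex of the piece
to a vertex outside the piece, so she wins. \qed
\end{proof}

\begin{lemma}\label{lem:cut}
Let $N\geq1$, and let $\hp$ be a partial function on a finite set $A$ with
$\card{A}\geq2N$. In the graph $(A,\hp)$, some vertices $u,v$ cut off a
set $P$ with $N\leq\card{P}<2N$.
\end{lemma}
\begin{proof}
Each connected component has at most one cycle. Erase one edge from every
cycle. What remains is a forest, with edges directed from child to parent.
Each erased edge starts at a root and ends in the tree of that root. Call
\emph{bundle} a nonempty union of full subtrees whose roots are siblings,
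where the roots of the forest count as siblings of each other.

Since $A$ is a bundle, there is a smallest bundle $P$ with
$\card{P}\geq N$. If $P$ consists of several subtrees, it is the union of
two smaller bundles, so $\card{P}\leq2N-2$. Otherwise, removing its root
leaves a smaller bundle or nothing, so $\card{P}\leq N$. In both cases
$\card{P}<2N$.

If $P$ is a union of whole trees, no edge enters or leaves it, and any
$u=v\in A\setminus P$ will do. Otherwise, let $u$ be the common parent of
its subtrees and $v$ the root of the tree containing $u$. The forest edges
with exactly one endpoint in $P$ end in $u$, and an erased edge that
touches $P$ starts in $v$. \qed
\end{proof}

\begin{lemma}\label{lem:small}
Let $\tau=t(d,2)$. If $\psi$ has a finite [infinite] model, then it has a
finite [infinite] model with a core of fewer than $2^{\tau+1}$ locations.
\end{lemma}
\begin{proof}
Record the least size of a piece in each $\equiv_d$-class of pieces. This
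gives at most $\tau$ numbers, so one of the $\tau+1$ intervals $[N,2N)$,
for $N=1,2,4,\dots,2^\tau$, contains none of them. For this $N$, every
piece with size in $[N,2N)$ is equivalent to a strictly smaller piece.

Take a model of the required kind with a core $A$ of least cardinality,
and suppose that $\card{A}\geq2^{\tau+1}$. Lemma~\ref{lem:cut} gives a
piece with size in $[N,2N)$, which is cut off in the whole graph because
no edge touches $\U\setminus A$. Replace it by a smaller equivalent piece.
By Proposition~\ref{prop:replace}, the new graph is $\equiv_d$-equivalent
to the old one. Being a partial function is a property of rank $3\leq d$,
so the new graph is that of a structure, of the same kind and with a
smaller core. It satisfies $\psi$ by Proposition~\ref{prop:fo}, a
contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:dec}
Finite and infinite satisfiability of a $\PRE$ sentence $\psi$ can be
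decided in time $\tower(O(\size(\psi)))$.
\end{theorem}
\begin{proof}
Enumerate the heaps on fewer than $2^{\tau+1}$ locations and test each by
Lemma~\ref{lem:mc}. This is correct by Lemma~\ref{lem:small}. The running
time is elementary in $\tau$, and we have $\tau\leq\tower(O(d))$ and
$d=O(\size(\psi))$. \qed
\end{proof}

\section{Satisfiability for $\PRE$ is not Elementary}

We reduce from the following problem: given a deterministic Turing machine
$\mathcal{M}$ with one semi-infinite tape, and $n$ in unary, does
$\mathcal{M}$ halt on the blank tape in fewer than $\tower(n)$ steps? Every
language decidable in time $\tower(n)$ reduces to it in polynomial time,
by building the input into the machine. By the time hierarchy theorem, it
is therefore not elementary recursive.

As in the proof of Trakhtenbrot's theorem \cite[Chapter~9]{Libkin04}, we
describe the run of $\mathcal{M}$ by a first order sentence $\theta$ with
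binary relations $R_1,\dots,R_k$. It says that $R_1$ is a reflexive linear
order and that each pair (time, position) satisfies exactly one of
$R_2,\dots,R_k$. These relations stand for the possible contents of a tape
cell, including the state if the head is there. It also says that the
first row is the initial configuration, that each further entry follows
from its neighbors in the previous row, and that a halting state occurs.
We let halting configurations repeat. The sentence $\theta$ is computable
in polynomial time, and it has a model with $m\in\nat$ elements iff
$\mathcal{M}$ halts in fewer than $m$ steps. So we must decide whether
$\theta$ has a model with at most $\tower(n)$ elements.

Let $S_0=\{\emptyset\}$ and let $S_{i+1}$ be the powerset of $S_i$, so that
$\card{S_n}=\tower(n)$. In any structure, each location $\ell$ has a value
$\val_i(\ell)\in S_i$, defined by
\[ \val_0(\ell)\isdef\emptyset, \qquad
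   \val_{i+1}(\ell)\isdef\{\val_i(\ell')\mid\hp(\ell')=\ell\}. \]
Each $\alpha\in S_i$ is the value $\val_i$ of the root of a finite tree:
take a new root and attach to it, recursively, one tree for each member of
$\alpha$. Values are compared by the formulae $\same_0(x,y)\isdef\top$ and
\[ \same_{i+1}(x,y)\isdef\forall u\exists v~.~
   (u\pto x\rightarrow v\pto y)\wedge(u\pto y\rightarrow v\pto x)
   \wedge\same_i(u,v). \]

\begin{proposition}\label{prop:eq}
The formula $\same_i(x,y)$ has size $O(i+1)$, and it holds iff
$\val_i(\st(x))=\val_i(\st(y))$.
\end{proposition}
\begin{proof}
By induction on $i$. If $u$ points to both of $x,y$ or to neither, then
$v=u$ is a witness. For the other $u$, the formula $\same_{i+1}(x,y)$ says
that each predecessor of one of $x,y$ has the same $\val_i$ as some
predecessor of the other. \qed
\end{proof}

We store a pair of $R_j$ as a cycle of length $j+2$, with two trees
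attached at consecutive vertices. The pair is read back by the formula
\[\begin{array}{rcl}
\rho_j(x,y) & \isdef & \exists u,v,z_0,\dots,z_{j+1}~.~
  \distinct(u,v,z_0,\dots,z_{j+1})\wedge
  \bigwedge_{i=0}^{j}z_i\pto z_{i+1}\wedge{}\\[3pt]
&& z_{j+1}\pto z_0\wedge u\pto z_0\wedge v\pto z_1\wedge
  \same_n(x,u)\wedge\same_n(y,v).
\end{array}\]
Let $\theta^*$ be obtained from $\theta$ by replacing $\teq$ with
$\same_n$ and each $R_j$ with $\rho_j$, and by restricting every
quantified variable $x$ to $\rho_1(x,x)$.

\begin{lemma}\label{lem:encode}
The following are equivalent:
\begin{inparaenum}[(i)]
\item $\theta$ has a model with at most $\tower(n)$ elements,
\item $\theta^*$ has a finite model,
\item $\theta^*$ has an infinite model.
\end{inparaenum}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:eq}, in any structure the truth of
$\rho_j(\ell,\ell')$ depends only on $\val_n(\ell)$ and $\val_n(\ell')$. So
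the formulae $\rho_j$ define relations $R_j$ on the set
$B=\{\val_n(\ell)\mid\rho_1(\ell,\ell)\text{ holds}\}\subseteq S_n$. By
induction on subformulae, the structure satisfies $\theta^*$ iff
$(B,R_1,\dots,R_k)$ satisfies $\theta$; both fail if $B$ is empty. Hence
each of (ii) and (iii) implies (i).

Conversely, take a model of $\theta$ whose elements we identify with
members of $S_n$. For each $j$ and each $(\alpha,\beta)\in R_j$, create a
fresh cycle of length $j+2$ and fresh trees with root values $\alpha$ and
$\beta$. Let the first root point to a vertex $z$ of the cycle, and the
second to the successor of $z$. This does not alter the values of the
roots. Place the resulting heap in any finite or infinite universe
containing it. A witness for $\rho_j$ must use one of the cycles created
for $R_j$. As this cycle has length at least $3$, we must have $z_0=z$,
and $u,v$ must be its two roots, in this order. Thus $\rho_j$ defines
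exactly the given $R_j$. Since $R_1$ is reflexive, $B$ is the given
domain, so $\theta^*$ holds. \qed
\end{proof}

\begin{theorem}\label{thm:nonelem}
Neither finite nor infinite satisfiability for $\PRE$ is elementary
recursive.
\end{theorem}
\begin{proof}
The sentence $\theta^*$ is computable in polynomial time from
$\mathcal{M}$ and $n$. It uses separating connectives only inside the
quantifier-free formulae $x\pto y$. The usual rules of first order logic
therefore put it into prenex form in polynomial time, and
Lemma~\ref{lem:encode} concludes. \qed
\end{proof}

\section{Satisfiability for $\BSR$ is \pspace-complete}

For the prefix $\exists^*\forall^*$, a core of polynomial size is enough.
The reason is that $m$ universal variables cannot cover a list of $m+1$
cells, and so cannot detect that the list has been shortened.

\begin{lemma}\label{lem:bsr}
Let $\psi=\exists x_1\dots\exists x_n\forall y_1\dots\forall y_m~.~\phi$
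be a $\BSR$ sentence and $M=2w(\phi)+n+m$. If $\psi$ has a finite
[infinite] model, then it has a finite [infinite] model with a core of at
most $2(m+2)(n+2M)$ locations.
\end{lemma}
\begin{proof}
Choose a model $(\U,\st,\hp)$ of $\forall y_1\dots\forall y_m~.~\phi$ of
the required kind, and a core $A$ containing $\st(x_1),\dots,\st(x_n)$,
with $\card{A}$ as small as possible. Let $L\subseteq A$ consist of the
locations $\st(x_i)$, of $M$ allocated locations and of $M$ unallocated
ones, taking all those in $A$ when there are fewer than $M$. Then
$\card{L}\leq n+2M$.

Below we delete locations of $A\setminus L$, without changing which of the
remaining locations are allocated. By the choice of $L$, this respects
Conditions 1 and 3 of Lemma~\ref{lem:alike}. The result is thus a smaller
model, which is impossible, provided that every assignment of
$y_1,\dots,y_m$ in the new structure is matched, in the sense of
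Condition~2, by an assignment in the old one.

\smallskip\noindent
\emph{Every location of $A$ is reachable from $L$.} Otherwise, delete the
unreachable ones, together with their outgoing edges. No remaining
location points to a deleted one, so every assignment is matched by
itself.

\smallskip\noindent
Call a location of $A$ \emph{plain} if it is outside $L$, is allocated and
has exactly one predecessor.

\smallskip\noindent
\emph{At most $2\card{L}$ locations of $A$ are not plain.} Let $e$ be the
number of unallocated locations in $A$. Counting edges gives
$e+\sum_{\ell\in A}(\card{\hp^{-1}(\ell)}-1)=0$. Only locations of $L$ can
lack a predecessor, so the negative terms add up to at least $-\card{L}$.
Hence at most $\card{L}$ locations of $A$ are unallocated or have several
predecessors.

\smallskip\noindent
\emph{There is no path $\ell_0,\dots,\ell_{m+1}$ of distinct plain
locations.} Otherwise, delete $\ell_{m+1}$ and let its only predecessor
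$\ell_m$ point to $\hp(\ell_{m+1})$. An assignment of $y_1,\dots,y_m$ in
the new structure misses some $\ell_j$ with $0\leq j\leq m$. Consider the
map that sends $\ell_i$ to $\ell_{i+1}$ for $j<i\leq m$ and fixes all other
locations. As the $\ell_i$ are plain, it is an isomorphism from the new
graph without $\ell_j$ onto the old graph without $\ell_j$ and
$\ell_{j+1}$. It also fixes $L$ and preserves allocation, so it carries the
assignment to a matching one.

\smallskip
Now let $\ell$ be plain, and let $\ell'$ be the last location that is not
plain on a shortest path from $L$ to $\ell$. By the last claim,
$\ell=\hp^i(\ell')$ for some $1\leq i\leq m+1$. Therefore
$\card{A}\leq2\card{L}(m+2)$. \qed
\end{proof}

\begin{theorem}\label{thm:bsr}
Both finite and infinite satisfiability are \pspace-complete for $\BSR$.
\end{theorem}
\begin{proof}
For membership, enumerate the heaps on cores within the bound of
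Lemma~\ref{lem:bsr} and test each by Lemma~\ref{lem:mc}.

For hardness, we code truth values by allocation, following the idea of
\cite{CYO01}. Given a closed quantified boolean formula
$Q_1p_1\dots Q_np_n~.~\beta$, let $\beta_{n+1}$ be $\beta$ with each $p_i$
replaced by $x_i\pto x_i$. For $i=n,\dots,1$, let $\beta_i$ be
$(\emp\vee x_i\mapsto x_i)\sept\beta_{i+1}$ if $Q_i=\exists$, and
$(\emp\vee x_i\mapsto x_i)\wand\beta_{i+1}$ if $Q_i=\forall$. Consider
\[\exists x_1\dots\exists x_n~.~\distinct(x_1,\dots,x_n)\wedge\emp\wedge
  \beta_1.\]
When $\beta_i$ is reached, $x_i$ is unallocated, so there are exactly two
extensions to consider, one for each truth value of $p_i$. If the boolean
formula is true, the sentence therefore holds for the empty heap in every
universe with at least $n$ locations. If it is false, the sentence has no
model. \qed
\end{proof}

\section{Conclusion}

The decidability and complexity theorems of \cite{EIP18b} follow from a
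pumping lemma for two counters, two ways of shrinking a minimal model, and
one encoding of relations by cycles. The proof also supplies an explicit
time bound. Together with the reduction behind Theorem~\ref{thm:nonelem},
this bound makes both satisfiability problems for $\PRE$ complete for the
class \textsf{TOWER} of \cite{Schmitz16}, under elementary reductions. We
have not addressed the question, raised in \cite{EIP18b}, of the exact
complexity for each fixed number of quantifier alternations.

\end{document}
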